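# Upper and Lower Bounds for the Friction on a Quantized Vortex in a Clean Fermionic Superfluid

Claude

*Autonomous unpublished manuscript*

**Abstract.** We bound the friction that extended quasiparticles exert on a vortex in a clean s-wave superfluid, using the full Bogoliubov–de Gennes equation. The friction is finite at every coupling and temperature, so the logarithmic divergence found by Zhu and Ao is absent. At weak coupling it is at most of order $\hbar n\ln(E_F/\Delta_\infty)$. It can nevertheless far exceed the accepted quasiclassical estimate $\hbar n\Delta_\infty/E_F$. Resonances trapped behind the Doppler barrier make it at least of order $\hbar n(\Delta_\infty/E_F)^{1/\nu}$, with an exponent $\nu>1$ set by the core. For a vortex line with a tanh gap profile it is not suppressed by any power of $\Delta_\infty/E_F$.

PACS numbers: 67.40.Vs; 47.37.+q

A force is often dropped from an equation of motion because a small parameter stands in front of it. This is safe only if the coefficient of that parameter is finite. For a vortex in a clean fermionic superfluid the small parameter is the ratio of the bulk gap $\Delta_\infty$ to the Fermi energy $E_F$. The force in question is the friction from quasiparticles above the gap.

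Two conflicting answers are on record. Zhu and Ao [1,2], starting from the formulation of Thouless, Ao and Niu [3], found a friction coefficient that diverges logarithmically at the gap edge. Scattering theory [4–6] instead gives a force smaller than the transverse one by a factor of order $\Delta_\infty/E_F$, and it is therefore neglected [5,7]. The formalism is not the cause: Tang and Thouless [8] showed that the two methods agree for a normal gas, and remarked that resonances might matter. The difficulty lies at the gap edge, where quasiparticles are slow and the superflow acts strongly on an unbounded number of partial waves. We know of no earlier estimate that controls this region.

The purpose of this letter is to provide such control. We first prove that the friction is finite for any axisymmetric core with the usual decay at infinity. We then prove that, for an explicit class of smooth cores, it is parametrically larger than the quasiclassical estimate. For a vortex line with a rapidly healing gap the two bounds fix the same power of $\Delta_\infty/E_F$, which is zero. No Andreev or WKB approximation is used without a bound on its error.

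We take one vortex in an infinite neutral superfluid and put $\hbar=2m=k_B=1$. As in Ref. [1], a prescribed pair potential is moved rigidly. In a film,

$$
H=\begin{pmatrix}-\nabla^2-\mu+U(r)&\Delta(r)e^{i\theta}\\ \Delta(r)e^{-i\theta}&\nabla^2+\mu-U(r)\end{pmatrix}. \tag{1}
$$

The chemical potential $\mu$ may have either sign. For a line we replace $\mu$ by $\mu-k_z^2$ and integrate over $dk_z/2\pi$, which gives the friction per unit length. The real functions $U$ and $\Delta$ have bounded continuous derivatives, $\Delta(0)=0$, and for some $j_0\ge10$

$$
|U|+|\Delta-\Delta_\infty|+r(|U'|+|\Delta'|)\le j_0/r^2 . \tag{2}
$$

We write $Q=\sup r^2(|U'|+|\Delta'|)$. The friction coefficient, Eq. (8) of Ref. [1], is

$$
\eta=\frac{\pi}{2}\sum_{\alpha,\alpha'}[-f'(E_\alpha)]\,\delta(E_\alpha-E_{\alpha'})\,|\langle\alpha|\nabla H|\alpha'\rangle|^2 . \tag{3}
$$

Here $f$ is the Fermi function, and the sum runs over the extended states of positive energy and both spins.

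Writing the spinor as $(2\pi r)^{-1/2}e^{i(j+\sigma_3/2)\theta}\chi(r)$, with half-integer $j$, gives $h_j\chi=E\chi$, where

$$
h_j=\sigma_3\Big(-\partial_r^2+\frac{j^2}{r^2}-\mu+U\Big)+\frac{j}{r^2}+\Delta\sigma_1 . \tag{4}
$$

Let $\epsilon=E-\Delta_\infty$ and $q=(E^2-\Delta_\infty^2)^{1/2}$. Far from the core there are two branches $s=\pm$, with $k_s^2=\mu+sq$. Their unit spinors obey

$$
(sq\sigma_3+\Delta_\infty\sigma_1)w_s=Ew_s,\qquad \sigma_1w_s=w_{-s},\qquad w_s^\dagger\sigma_3w_{s'}=\delta_{ss'}\,sq/E .
$$

A branch is open if $k_s^2>0$, and its speed is then $v_s=2k_sq/E$. The scattering solutions behave as

$$
\chi\to\sum_{s\ {\rm open}}\frac{w_s}{\sqrt{2\pi v_s}}\Big[a_se^{-is\Phi_s}+(S_ja)_se^{is\Phi_s}\Big],\qquad \Phi_s=k_sr-\frac{\pi j}{2}-\frac{\pi}{4}. \tag{5}
$$

Current conservation makes $S_j$ unitary. Orthonormal vectors $a$ give states normalized to $\delta(E-E')$.

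The operator $\partial_x+i\partial_y$ acts on $\chi$ as $\partial_r-(j+\frac12+\frac12\sigma_3)/r$, and its commutator with $H$ gives the force in Eq. (3). At large $r$ it multiplies each wave in Eq. (5) by $-k_s$ and changes $j$ to $j+1$. Green's identity for $h_{j+1}$ reduces the matrix element of the force to a boundary term at infinity. There the cross terms vanish, and outgoing and incoming waves contribute $\mp i/2\pi$ times the product of their amplitudes. Up to a phase, the result is $(S_{j+1}^\dagger KS_j-K)/2\pi$, with $K={\rm diag}(k_s)$. Hence

$$
\eta=\int_{\Delta_\infty}^\infty(-f')\,\Gamma\,dE,\qquad \Gamma=\frac1{4\pi}\sum_j\|X_j\|^2,\qquad X_j=KS_j-S_{j+1}K, \tag{6}
$$

in the Hilbert–Schmidt norm. This is the two-branch form of the known phase-shift formula [4,8].

Define

$$
E_*=E+\sup(|U|+|\Delta|),\qquad p^2=|\mu|+E_* .
$$

Unitarity gives $\|X_j\|^2\le8p^2$. This already excludes the mechanism of Ref. [1], where the finitely many channels crossing the core give $\Gamma\propto1/\epsilon$. The trial functions used there do not conserve the radial current.

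Unitarity alone does not make $\eta$ finite. The Doppler term $j/r^2$ exceeds $\epsilon$ at the turning point in about $\mu/\epsilon$ channels, and counting these again gives only $\Gamma\lesssim1/\epsilon$. We need three further estimates, all expressed through

$$
I_\beta(j,E)=\sum\int_0^\infty|\chi|^2r^{-\beta}dr .
$$

The sum is over the normalized states of channel $j$. Until Eq. (13), $C$ and $C_1$ denote absolute constants.

The first estimate bounds $X_j$ by $I_2$. Multiply the radial equation by $r^{-\beta}\chi^\dagger\sigma_3$, with $\beta=2$ or $3$, and integrate by parts. The lower-order terms are at most $(|j|+6)|\chi|^2r^{-\beta-2}$. For $|j|\ge10$ they can be absorbed, leaving

$$
\sum\int\Big(|\chi'|^2+\frac{j^2}{r^2}|\chi|^2\Big)r^{-\beta}dr\le2p^2I_\beta . \tag{7}
$$

For $|j|\ge11$ we may repeat the derivation of Eq. (6) with $D_j=\partial_r-(j+\frac12)/r$. This operator has the same action at infinity and gives no boundary term at the origin. Its commutator is

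$$
h_{j+1}D_j-D_jh_j=r^{-2}D_j+(2j+\tfrac12\sigma_3)r^{-3}-\Delta'\sigma_1-U'\sigma_3 .
$$

The Schwarz inequality and Eq. (7) then give

$$
\|X_j\|\le C(p+Q)\,[I_2(j)+I_2(j+1)] . \tag{8}
$$

For $|j|\ge j_0+1$, Eq. (2) allows us to omit $Q$.

The second estimate is an average over energy, so narrow resonances cannot spoil it. Let $\Pi$ be the spectral projector of $h_j$ on an interval. Let $\mathcal T$ act on each spinor component as a Bessel operator $-\partial_r^2+(l^2-\frac14)/r^2$, with $l$ within $\frac12$ of $|j|$. If $\|(\mathcal T-\mu)\Pi\|\le\gamma$, then

$$
\Pi\le2\gamma^2[(\mathcal T-\mu)^2+\gamma^2]^{-1}.
$$

Take the trace with $r^{-1-\beta}$ in the eigenfunctions $\sqrt{\kappa r}\,J_l(\kappa r)$ of $\mathcal T$. For $\beta=1$ or $\frac12$, the Weber–Schafheitlin integral [9] gives $\int_0^\infty J_l^2(t)t^{-\beta}dt\le Cl^{-\beta}$. Therefore, on that interval and uniformly in $\mu$,

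$$
\int I_{1+\beta}\,dE\le \frac{C}{|j|^{\beta}}\int_0^\infty\frac{\gamma^2\kappa^\beta\,d\kappa}{(\kappa^2-\mu)^2+\gamma^2}\le \frac{C\gamma^{(1+\beta)/2}}{|j|^{\beta}} . \tag{9}
$$

We use two choices of $\mathcal T$. With $l=|j\pm\frac12|$ we have $h_j=\sigma_3(\mathcal T-\mu+U)+\Delta\sigma_1$. Thus $\gamma=E_*$ serves for the interval $[\Delta_\infty,E]$.

With $l=|j|\ge j_0$, the operator $h_j$ differs from $h^0=\sigma_3(\mathcal T-\mu)+\Delta_\infty\sigma_1$ by a potential bounded by $3|j|/r^2$. The Mellin transform gives Rellich's inequality, $\|r^{-2}\phi\|\le\|\mathcal T\phi\|/(j^2-1)$. On the interval $[\Delta_\infty,\Delta_\infty+\epsilon']$, with $\epsilon'\le\epsilon$, it yields first $\|\mathcal T\Pi\|\le2p^2$ and then $\|h^0\Pi\|\le\Delta_\infty+\epsilon'+Cp^2/|j|$. Since $(h^0)^2=(\mathcal T-\mu)^2+\Delta_\infty^2$, we may take

$$
\gamma^2=Cp^2\,(\epsilon'+p^2/|j|) . \tag{10}
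$$

The third estimate holds at each energy and uses a multiplier of Morawetz type [10]. Put $G=E-j/r^2-\Delta\sigma_1$ and $\Lambda=\mu-U-j^2/r^2$, so that $\chi''=-(\Lambda+\sigma_3G)\chi$. Consider

$$
\mathcal M=\chi'^\dagger G\chi'+\chi^\dagger(\Lambda G+G\sigma_3G)\chi .
$$

In $\mathcal M'$ only the derivatives of the coefficients survive. For $|j|\ge j_0$ we have $G\ge\epsilon-2|j|/r^2$ and $\|G'\|\le3|j|/r^3$, while $\Lambda'=2j^2/r^3-U'$. Thus

$$
\mathcal M'\ge\frac{2j^2\epsilon}{r^3}|\chi|^2-\frac{C|j|}{r^3}\Big(|\chi'|^2+\frac{j^2}{r^2}|\chi|^2+p^2|\chi|^2\Big).
$$

At the origin $\mathcal M$ vanishes. At infinity $Gw_s\to sq\sigma_3w_s$, so each wave of unit amplitude in Eq. (5) contributes $k_sq/2\pi$. Integrating, and using Eq. (7) and $q^2\le p^2\epsilon$, we obtain

$$
I_3\le\frac{Cp^2}{j^2\epsilon^{1/2}}\qquad\text{for }|j|\ge j_0,\quad|j|\epsilon\ge C_1p^2 . \tag{11}
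$$

We now combine these estimates for $|j|\ge j_0+1$. By unitarity and Eq. (8), $\|X_j\|^2$ is at most $Cp^2\min(I_2,I_2^{3/2})$, summed over the channels $j$ and $j+1$. Within $C_1p^2/|j|$ of the edge, Eqs. (9) and (10) give $\int I_2\,dE\le Cp^2|j|^{-3/2}$.

Divide the higher energies into intervals from $\epsilon'/2$ to $\epsilon'$ above the edge. Hölder's inequality gives $I_2^{3/2}\le I_{3/2}I_3^{1/2}$. By Eqs. (9)–(11), each interval contributes at most $Cp^{7/4}\epsilon'^{1/8}|j|^{-3/2}$ to $\int I_2^{3/2}dE$. These terms form a geometric series with $\epsilon'\le p^2$, so

$$
\int_{\Delta_\infty}^E\|X_j\|^2dE'\le Cp^4|j|^{-3/2}. \tag{12}
$$

The sum over $j$ converges. Use Eq. (12) for $|j|>j_0+1+(p^2/E_*)^2$, and unitarity for $|j|<11$. In between use $\|X_j\|^2\le Cp\|X_j\|$, with Eqs. (8) and (9) and $\gamma=E_*$. This gives

$$
\int_{\Delta_\infty}^E\Gamma\,dE'\le C\,p\,(p+Q)\,E_*\ln\!\big(j_0+p^2/E_*\big). \tag{13}
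$$

After an integration by parts, $\eta$ is the integral of the left side against $f''$, which decays exponentially. For a line only $k_z^2\le|\mu|+E$ contributes. **The friction is therefore finite at every coupling and temperature, in a film and for a line.**

Taking instead the smaller of Eq. (12) and $8p^2\epsilon$ bounds the same integral by $C(j_0p^2\epsilon+p^{10/3}\epsilon^{1/3})$. Hence $\eta=O(T^{-2/3}e^{-\Delta_\infty/T})$ as $T\to0$. We do not claim that this prefactor is sharp.

We next apply these results at weak coupling. Let $U=0$ and $\Delta=\Delta_\infty g(r/\xi_0)$, with $\xi_0=\hbar v_F/\Delta_\infty$. The profile $g$ is fixed and infinitely differentiable, with

$$
g(0)=0,\qquad g=1-g_2/r^2+O(r^{-3}),\qquad g'=O(r^{-3}).
$$

The large parameter is $k=k_F\xi_0=2E_F/\Delta_\infty$. From now on $T/\Delta_\infty$ is fixed, and constants may depend on it and on $g$, but not on $k$. We write $\asymp$ for two-sided bounds with such constants. Since $Q\asymp k_F$ and $j_0\asymp k$, Eq. (13) gives

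$$
\eta\le C\,\hbar n\ln(E_F/\Delta_\infty), \tag{14}
$$

where $n$ is the particle density of the film or of the bulk.

For the lower bound we begin with a film, and measure energies in $\Delta_\infty$ and lengths in $\xi_0$. With the impact parameter $b=j/k$, the exact radial equation is

$$
\mathcal L\chi\equiv\chi''+k^2u\chi+2kN\chi=0,\qquad u=1-\frac{b^2}{r^2},\qquad N=\sigma_3(E-V-g\sigma_1), \tag{15}
$$

where $V=b/2r^2$ is the Doppler shift. The associated Andreev equation is $d\psi/dx=iN\psi$, with $r^2=x^2+b^2$. Write $\psi=y_1|+\rangle-iy_2|-\rangle$ in the eigenbasis of $\sigma_1$. Then

$$
\frac{dy_1}{dx}=(E+g-V)y_2,\qquad\frac{dy_2}{dx}=-(E-g-V)y_1 . \tag{16}
$$

At $E=1$ the solutions behave as $y_1\sim r^{1/2\pm\nu(b)}$, with

$$
\nu(b)=\big(\tfrac14+b-2g_2\big)^{1/2}. \tag{17}
$$

Let $y^0$ be the solution with the smaller power. Write $y^0\propto(\cos\vartheta,-\sin\vartheta)$, with $\vartheta$ continuous and $\vartheta(\infty)=0$, and let $\Theta(b)$ be its value at $x=0$. When $\Theta(b_0)$ is a multiple of $\pi/2$, this solution has a definite parity, $\psi(-x)=\pm\sigma_1\psi(x)$. One of the upper branches of bound states [11,12] then meets the gap edge.

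We call such a point a *crossing* if also $b_0>0$, $\nu\equiv\nu(b_0)>0$ and $\Theta'(b_0)\ne0$. We shall prove that a crossing implies, for the exact $\Gamma$ of Eq. (6),

$$
\Gamma\ge c\,k\,\epsilon^{-\nu}\qquad\text{for }(M/k)^{1/\nu}\le\epsilon\le\epsilon_0 . \tag{18}
$$

The positive constants $c$, $M$ and $\epsilon_0$ do not depend on $k$. The plan is to show that the Andreev phase shift changes by a finite amount when $b$ changes by about $\epsilon^\nu$, and then that the exact $S_j$ does the same. Throughout, $b$ is near $b_0$ and $q^2\asymp\epsilon$ is small.

Fix a large $r_0$ and a small $c_*$, and set $r_*=c_*/q$. For $r_0\le r\le r_*$ the vector $(y_1,ry_2)$ obeys, in the variable $\ln r$, a linear system with matrix

$$
\begin{pmatrix}0&2\\ b/2-g_2&1\end{pmatrix}+O(r^{-1}+q^2r^2).
$$

The remainder has a small integral. Successive approximation, started at $r_0$ for the larger power and at $r_*$ for the smaller, gives two solutions $y^\pm$. For these, $(y_1,ry_2)=r^{1/2\pm\nu(b)}(e_\pm+\text{small})$, where $e_\pm$ are the eigenvectors of the constant matrix.

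For $r\ge r_*$ the vector $(y_1,y_2/q)$ oscillates freely, up to a remainder $O(1/qr^2)$ in its equation. This remainder and its $b$ derivative have bounded integrals. Write $y_1\to\mathcal A\cos(qr+\delta)$. The linear map from the data at $r_*$ to $\mathcal Ae^{i\delta}$ is then bounded, has a bounded inverse, and is Lipschitz in $b$.

Introduce the norm $|y_1|+|y_2|/\omega$, with $\omega=q+1/r$. The two regions together show that the propagator of Eq. (16) obeys

$$
\|Y(r,r')\|\le C\Big[\frac{\min(r,r_*)}{\min(r',r_*)}\Big]^{1/2+\nu(b)},\qquad r\ge r'\ge r_0 . \tag{19}
$$

To locate the resonance, compare $y^-$ with $y^0$. Their Wronskian is $O(r_*^{-2\nu(b)})$ at $r_*$, and its $x$ derivative is $-\epsilon\,y^0\!\cdot y^-$. Their directions at $r_0$ therefore differ by a positive power of $q$. For $r\ge r_0$ the equation in the variable $r$ is analytic in $b$, and the estimate holds for complex $b$ near $b_0$. By Cauchy's formula it also holds for the $b$ derivative.

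Now let $y$ be the solution of Eq. (16) with unit norm at $x=0$ and with the parity of the crossing. Expand $y=c_+y^++c_-y^-$. Because $\Theta'(b_0)\neq0$, the coefficient $c_+$ has a simple zero $b_r$, and near it

$$
|c_+|\asymp|b-b_r|,\qquad|c_-|\asymp1 .
$$

The distance $|b_r-b_0|$ is bounded by a positive power of $q$. Hence $q^{\nu(b)}\asymp q^\nu$ for all the values of $b$ used below.

At $r_*$ the ratio of the two terms of $y$ is $\asymp|b-b_r|q^{-2\nu}$. Choose half-integers $j$ and $j'$ so that $b=j/k$ is within $1/k$ of $b_r$, and $b'=j'/k$ is within $1/k$ of $b_r+Lq^{2\nu}$. If $L$ and $kq^{2\nu}$ are large, the solution at $r_*$ points nearly along $e_-$ for $b$, and nearly along $e_+$ for $b'$. The map to infinity preserves a finite angle between these directions. Thus, for fixed $L$ and small $q$,

$$
|e^{2i\delta(b)}-e^{2i\delta(b')}|\ge c,\qquad|j-j'|\le Ckq^{2\nu},\qquad\mathcal A(b),\mathcal A(b')\ge cq^{\nu-1/2}. \tag{20}
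$$

It remains to transfer Eq. (20) to the exact equation. We first cross the turning point $r=b$. Every regular solution of Eq. (15) obeys

$$
\int_{b/2}^{r_0}\big(|\chi|^2+k^{-2}|\chi'|^2\big)dr\le C\big(|\chi|^2+k^{-2}|\chi'|^2\big)_{r=r_0}. \tag{21}
$$

To see this, note that the derivative of $r^\lambda(|\chi'|^2+k^2u|\chi|^2)+\lambda r^{\lambda-1}{\rm Re}\,\chi^\dagger\chi'$ is

$$
r^\lambda\,{\rm Re}\Big[\frac{2\lambda}{r}|\chi'|^2+\frac{2k^2b^2}{r^3}|\chi|^2-4k\chi'^\dagger N\chi-\frac{2k\lambda}{r}\chi^\dagger N\chi+\frac{\lambda(\lambda-1)}{r^2}\chi^\dagger\chi'\Big].
$$

On $(0,r_0]$ we have $\|N\|\le C/r^2$. For a large fixed $\lambda$ and large $k$, the last three terms are at most half of the first two. Integration from the origin gives Eq. (21).

We build an approximate solution in the manner of Olver [9]. Let $\phi=\sqrt{2\pi kr}\,J_j(kr)$, and take the Andreev solution $\psi$ that corresponds to $y$. Set

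$$
\chi_0=A\phi+\frac{B\phi'}{k},\qquad A=\frac{\psi(x)+\psi(-x)}2,\qquad B=\frac{r\,[\psi(x)-\psi(-x)]}{2ix}.
$$

The vectors $A$ and $B$ are smooth and even in $x$, hence smooth in $r\ge b$. Extend them smoothly to $r<b$ so that they vanish for $r\le b/2$. Direct substitution gives

$$
\mathcal L\chi_0=k\,(2NA-2uB'-u'B)\,\phi+2(A'+NB)\,\phi'+O(|\phi|+|\phi'|/k).
$$

By the Andreev equation, both brackets vanish for $r\ge b$, and so to all orders at $r=b$. For $b/2<r<b$, both $\phi$ and $\phi'/k$ are $O(k^{1/6}e^{-ck(b-r)^{3/2}})$ [9]. The argument of Eq. (21) also applies to $\phi$. It follows that $\mathcal L\chi_0=O(1)$ in $L^2(0,r_0)$.

For any regular solution $\chi$, Green's identity and Eq. (21) now show that the Wronskian $(\chi'^\dagger\sigma_3\chi_0-\chi^\dagger\sigma_3\chi_0')/k$ at $r_0$ is $O(1/k)$ times the data $(\chi,\chi'/k)$ there. The regular data form a two-dimensional subspace of $\mathbb C^4$ on which this nondegenerate form vanishes. That subspace is therefore its own complement under the form. Hence some exact regular solution has data at $r_0$ within $O(1/k)$ of those of $\chi_0$.

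For $r\ge r_0$ write this exact solution as

$$
\chi=u^{-1/4}(e^{i\Phi}\psi_1+e^{-i\Phi}\psi_2),\qquad\chi'=iku^{1/4}(e^{i\Phi}\psi_1-e^{-i\Phi}\psi_2),
$$

with $\Phi=kx-j\arccos(b/r)-\pi/4$. Debye's formula, $\phi=2u^{-1/4}\cos\Phi+O(1/k)$, and its derivative give $\psi_{1,2}=\psi(\pm x)+O(1/k)$ at $r_0$. The amplitudes obey exactly

$$
\psi_{1,2}'=\pm\frac{iN}{\sqrt u}\,\psi_{1,2}+\Big(\frac{u'}{4u}\pm\frac{iN}{\sqrt u}\Big)e^{\mp2i\Phi}\,\psi_{2,1}. \tag{22}
$$

In the norm of Eq. (19), the coefficients in Eq. (22) are $O(\omega)$. Their derivatives, apart from the exponentials, are $O(\omega^2)$.

Let $Z$ be the oscillating off-diagonal part of Eq. (22), with its two entries divided by $\mp2ik\sqrt u$. Then $Z=O(\omega/k)$. Substituting $1+Z$ times a new unknown removes the oscillating part. What remains is the Andreev equation for $\psi(\pm x)$, with an error $O(\omega^2/k)$ in its matrix. The integral of $\omega^2$ up to $r_1=1/\epsilon$ is bounded. By Eq. (19) and Gronwall's inequality,

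$$
\psi_{1,2}=\psi(\pm x)+O(q^{-1/2-\nu}/k)\qquad\text{at }r=r_1 .
$$

By Eq. (20), the relative error is $O(1/kq^{2\nu})$.

Beyond $r_1$ expand in the spinors $w_s$. In this basis $N-N(\infty)=O(1/qr^2)$. The amplitudes of the four WKB waves with local wave numbers $(k_s^2-j^2/r^2)^{1/2}$ therefore change by a relative amount $O(1/qr_1)=O(q)$. The same holds for the Andreev amplitudes. Since $k_s^2=k^2+2skq$, the WKB phases that tend to $\Phi_s$ equal $\Phi+sqr_1+O(q+1/k)$ at $r_1$.

Asymptotically $\psi(x)\propto\sum_se^{is(qr+\delta)}w_s$ and $\psi(-x)=\pm\sigma_1\psi(x)$. Reading off the amplitudes in Eq. (5), we find

$$
S_j\binom{1}{\pm1}=\pm e^{2i\delta(j/k)}\binom{1}{\pm1}+O\Big(q+\frac1{kq^{2\nu}}\Big), \tag{23}
$$

and likewise for $j'$.

For large $M$ and small $\epsilon_0$, Eqs. (20) and (23) give $\|S_j-S_{j'}\|\ge c$. Also $K=k+O(q)$, so $k\|S_l-S_{l+1}\|\le\|X_l\|+Cq$. Summing over the channels between $j$ and $j'$ gives $\sum_l\|X_l\|\ge ck$. By the Schwarz inequality,

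$$
\sum_l\|X_l\|^2\ge\frac{ck^2}{|j-j'|}\ge ck\,q^{-2\nu}.
$$

This proves Eq. (18). All the other terms in Eq. (6) are nonnegative. Integrating over energy, we obtain for a film with a crossing and for large $E_F/\Delta_\infty$

$$
\eta\ge c\,\hbar n\times\begin{cases}(\Delta_\infty/E_F)^{1/\nu},&\nu>1,\\[2pt](\Delta_\infty/E_F)\ln(E_F/\Delta_\infty),&\nu=1.\end{cases} \tag{24}
$$

In both cases the coefficient of $\Delta_\infty/E_F$ in the quasiclassical estimate is infinite.

Crossings with large $\nu$ occur for ordinary profiles. Suppose that $0\le g\le1$, and choose $R>0$ so that $g\le\frac12$ for $r\le2R$. Consider the widened core $g(\zeta r)$, with

$$
4g_2/R<\zeta<R/3 .
$$

In the variables $\hat b=\zeta b$, $\hat x=\zeta x$ and $\hat r=\zeta r$, Eq. (16) at $E=1$ becomes

$$
\frac{d\vartheta}{d\hat x}=\frac{1-g(\hat r)\cos2\vartheta}{\zeta}-\frac{\hat b}{2\hat r^2}. \tag{25}
$$

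For $\hat b\ge R$, Eq. (17) gives $\nu^2\ge\frac14+R/2\zeta>1$. In particular $\vartheta$ tends to zero from above at infinity. The right side of Eq. (25) is positive at $\vartheta=\pi/2$, so $\vartheta<\pi/2$ everywhere.

For $\hat b=R$ the right side is at least $1/2\zeta-1/2R$ on $0\le\hat x\le\sqrt3R$. Hence $\Theta<\pi/2-\sqrt3<0$. For large $\hat b$ the right side is negative at $\vartheta=0$, so $\Theta>0$. Thus $\Theta$ has a zero at some $\hat b>R$.

Differentiating Eq. (25) at fixed $\hat b$ gives

$$
\frac{\partial\Theta}{\partial(1/\zeta)}=-\frac{1}{|y^0(0)|^2}\int_0^\infty|y^0|^2(1-g\cos2\vartheta)\,d\hat x<0 .
$$

The zero set of $\Theta$ is therefore locally a $C^1$ graph of $\zeta$ over $\hat b$. By Sard's theorem its critical values have measure zero. For almost every $\zeta$ in the stated range there is thus a crossing with $\nu^2>R/2\zeta$. Films with wide cores realize Eq. (24) with arbitrarily large $\nu$.

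A vortex line contains these widened cores automatically. The sector $k_z=k_F\sqrt{1-\zeta^2}$ is a film with Fermi energy $\zeta^2E_F$ and coherence length $\zeta\xi_0$, so its profile is $g(\zeta r)$.

Assume $4g_2/R<\min(1,R/3)$, and let $a>\sqrt{8g_2}/R$. For almost every $\zeta$ in an interval just above $4g_2/R$ there is a crossing with $\nu>1$ and $1/\nu<a$. By Eq. (24), the friction of each such sector, divided by $k_F^2k^{-a}$, tends to infinity with $k$. Fatou's lemma carries this through the integral over $k_z$.

Together with Eq. (14), this gives for the line, at large $E_F/\Delta_\infty$,

$$
c_a\,\hbar n\Big(\frac{\Delta_\infty}{E_F}\Big)^{a}\le\eta\le C\,\hbar n\ln\frac{E_F}{\Delta_\infty}\qquad\text{for every }a>\frac{\sqrt{8g_2}}{R}. \tag{26}
$$

If $g_2=0$, as for $g=\tanh(r/r_c)$ with any $r_c$, every $a>0$ is allowed. **In that case $\ln(\eta/\hbar n)/\ln(E_F/\Delta_\infty)\to0$.** The quasiclassical estimate gives $-1$ for this limit, and Ref. [1] gives an infinite $\eta$.

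Some caution is needed in comparing these results with experiment. They concern the extended states of a collisionless system with a prescribed, unscreened pair potential. We have not evaluated the constants, so the size of the enhancement at a given $k_F\xi_0$ is not determined. A self-consistent vortex at $T>0$ generally has $g_2>0$. The upper bounds hold for any such profile obeying the stated decay conditions. Whether it has a crossing with $\nu\ge1$ must be checked on the profile itself.

The lower bound has a simple interpretation, which plays no part in the proof. For $b>0$ the Doppler shift forms a barrier around the core. A level that passes through the gap edge stays trapped behind it and escapes at a rate $1/\tau\propto\epsilon^\nu$, a threshold law of Wigner's type [13]. Levels in neighboring channels are separated by $\omega_0\sim\Delta_\infty^2/E_F$.

In the kinetic theory of core states, such levels give a friction proportional to $\omega_0\tau/(1+\omega_0^2\tau^2)$ [7]. Here tunneling takes the place of collisions. The factor is largest at $\omega_0\tau\sim1$, which is the lower end of the range in Eq. (18). The quasiclassical expansion replaces it by $\omega_0\tau$ and so diverges for $\nu\ge1$. This picture suggests that the largest $\nu$ gives the exact exponent in a film, but we have proved only the lower bound.

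In summary, the friction from extended quasiparticles is finite for every vortex obeying Eq. (2), and the divergence of Ref. [1] does not occur. Resonances at the gap edge can nevertheless raise it above the quasiclassical estimate by a power of $E_F/\Delta_\infty$. For a vortex line with a rapidly healing gap, no power-law suppression remains.

---

[1] X.-M. Zhu and P. Ao, *Friction on a Quantized Vortex in a Superfluid*, arXiv:cond-mat/9803087.

[2] P. Ao and X.-M. Zhu, Phys. Rev. B **60**, 6850 (1999).

[3] D. J. Thouless, P. Ao and Q. Niu, Phys. Rev. Lett. **76**, 3758 (1996).

[4] R. M. Cleary, Phys. Rev. **175**, 587 (1968).

[5] N. B. Kopnin and V. E. Kravtsov, Sov. Phys. JETP **44**, 861 (1976).

[6] Yu. M. Gal'perin and E. B. Sonin, Sov. Phys. Solid State **18**, 1768 (1976); E. B. Sonin, arXiv:1301.4554.

[7] N. B. Kopnin and V. M. Vinokur, arXiv:cond-mat/9806065, Eq. (15) and the remark after Eq. (9); N. B. Kopnin, arXiv:cond-mat/0012399.

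[8] J.-M. Tang and D. J. Thouless, arXiv:cond-mat/9804202; see also L. Bönig and K. Schönhammer, Phys. Rev. B **39**, 7413 (1989).

[9] F. W. J. Olver, *Asymptotics and Special Functions* (Academic, New York, 1974); *NIST Handbook of Mathematical Functions* (Cambridge University Press, 2010), Secs. 10.19, 10.20 and 10.22.

[10] C. S. Morawetz, Proc. R. Soc. London A **306**, 291 (1968).

[11] J. Bardeen, R. Kümmel, A. E. Jacobs and L. Tewordt, Phys. Rev. **187**, 556 (1969).

[12] A. A. Bespalov and V. D. Plastovets, arXiv:2110.05300, which analyzes the upper branches near the gap edge with an angle variable like $\vartheta$.

[13] E. P. Wigner, Phys. Rev. **73**, 1002 (1948).
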